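\documentclass[oneside,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\TW}{\mathrm{TW}_{\rm DH}}
\newcommand{\V}{\mathcal{V}}

\title{Differential transcendence of Deligne--Hitchin twistor spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Deligne--Hitchin twistor space of a smooth complex projective curve has a semialgebraic complex analytic structure invariant under Hitchin's circle action exactly when the genus is at most one or the rank is one. In the remaining cases there is not even an invariant atlas with differentially algebraic transition maps. The same holds if invariance is replaced by compatibility with the twistor lines. The obstruction is Riemannian: on every curve of genus at least two and in every rank at least two, the covariant derivatives of the curvature of the Narasimhan--Seshadri metric, and likewise of Hitchin's metric, generate a field of infinite transcendence degree.
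\end{abstract}

\maketitle

\section{Introduction}

The nonabelian Hodge correspondence of Hitchin, Donaldson, Corlette and Simpson \cite{Hit87,Don87,Cor88,Sim92} makes the moduli space of irreducible flat bundles on a curve a hyperK\"ahler manifold. Following a proposal of Deligne, Simpson obtained its twistor space from two algebraic varieties, the Hodge moduli spaces of the curve and of its conjugate, glued by the Riemann--Hilbert correspondence \cite[Section~4]{Sim97}. This gluing is transcendental \cite{Sim90}. In rank one it comes from an analytic isomorphism of algebraic groups, and its transcendence can be studied by o-minimal and differential algebraic methods \cite{Osw24,PT26}.

Huang \cite{Hua26} recently proved that in positive genus the resulting \emph{Deligne--Hitchin twistor space} is not the analytification of any scheme. He also found a substitute for algebraicity when the rank or the genus is one: after the Hodge charts are discarded, the space has a finite atlas with algebraic transition maps. It is then an $\R_{\rm alg}$-definable complex analytic space in the sense of \cite{BBT23}. He left open the case where the genus and the rank are both at least two \cite[Remark~4.4]{Hua26}.

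The rank one example shows that transcendence of the gluing does not decide this question, because a transcendental change of charts can remove it. We give an obstruction that survives changes of charts. It answers the question for all atlases that respect either the circle action or the twistor lines, as Huang's atlases do.

Throughout, $X$ is a smooth complex projective curve of genus $g$, and $G$ is $\mathrm{GL}(n,\C)$ with $n\geq1$ or $\mathrm{SL}(n,\C)$ with $n\geq2$. We write $\pi:\TW(X,G)\to\mathbb{P}^1$ for the twistor space and $\TW(X,G)^s$ for its stable locus. The group $\C^*$ acts by rescaling $\lambda$-connections, and we call the elements of $S^1\subset\C^*$ \emph{rotations}. The twistor lines are the fibers of a retraction $\psi$ onto the Higgs fiber $\pi^{-1}(0)$.

An analytic function is \emph{differentially algebraic} if, together with all its partial derivatives, it generates a field of finite transcendence degree over $\C$. Algebraic functions, exponentials, theta functions and periods of algebraic families are examples. We apply the same term to an atlas whose transition maps have this property, and to an o-minimal structure whose definable analytic functions have it. The structures $\R_{\rm alg}$ and $\R_{\exp}$ are of this kind.

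\begin{thm}\label{thm:main}
Let $\mathcal S$ be a differentially algebraic o-minimal structure. The following are equivalent.
\begin{enumerate}[\rm(i)]
\item $g\leq1$ or $n=1$.
\item $\TW(X,G)$ has an $\mathcal S$-definable complex analytic structure in which each rotation is definable.
\item $\TW(X,G)$ has an $\mathcal S$-definable complex analytic structure in which $\pi$ and $\psi$ are definable.
\end{enumerate}
If $g,n\geq2$, then {\rm(ii)} and {\rm(iii)} also fail for $\TW(X,G)^s$.
\end{thm}

No relation with the Betti, de Rham or Dolbeault algebraic structure is assumed. The obstruction uses neither finiteness of the atlas nor behavior at infinity, and it is visible near one twistor line. Call a twistor line \emph{unitary} if its Higgs field is zero.

\begin{thm}\label{thm:local}
Let $g,n\geq2$, and let $U\subset\TW(X,G)^s$ be a nonempty open subset with a differentially algebraic holomorphic atlas.
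\begin{enumerate}[\rm(a)]
\item If $U$ is $S^1$-invariant and contains a unitary twistor line, then at most countably many rotations are differentially algebraic.
\item If $U$ is a union of twistor lines, then $\pi$ and $\psi$ are not both differentially algebraic.
\end{enumerate}
\end{thm}

We deduce this from a statement about metrics. Let $M=M(X,G)$ be the moduli space of irreducible flat $G$-bundles, with Hitchin's metric. Let $N=N(X,G)\subset M$ be the unitary locus, that is, the moduli space of stable bundles with the Narasimhan--Seshadri metric. For a connected analytic Riemannian manifold $T$, let $\delta(T)$ be the transcendence degree of the field generated by the components of $R,\nabla R,\nabla^2R,\dots$ on the bundle of complex frames, where $R$ is the curvature tensor.

\begin{thm}\label{thm:metric}
If $g,n\geq2$, then $\delta(N)=\delta(M)=\infty$. Consequently, neither metric is differentially algebraic in any real analytic chart. Moreover, the nonabelian Hodge correspondence is not differentially algebraic in any holomorphic charts on its source and target.
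\end{thm}

This holds for every curve $X$. It shows that, whatever coordinates are used, these metrics have no finite expression in terms of the special functions listed above.

Section \ref{sec:curvature} shows that an atlas contradicting Theorem \ref{thm:local} makes $\delta(N)$ or $\delta(M)$ finite. For the circle action, we run Feix's twistor construction \cite{Fei01} backwards. In Section \ref{sec:periods} we use direct images from an \'etale cover, as in \cite[Section~7]{HT03} and \cite[Section~3]{Hua26}, to find a flat torus in $N$ whose normal curvature is given by twisted periods. We continue these periods to the complexified torus and expand them at infinity. Saddle connections of a holomorphic one-form then produce infinitely many independent derivations of the resulting field of formal series. Theorem \ref{thm:main} is proved in Section \ref{sec:definable}.

These derivations are instances of \'Ecalle's alien derivations \cite{Eca81}. The argument is modeled on the fact that a formal solution of an algebraic differential equation has only finitely many singular directions \cite{Bra92}. Borel--Laplace methods for exponentials of abelian integrals appear in \cite{Sim91,KS24}, and the role of saddle connections in Hitchin's metric was predicted in \cite{GMN13}. We prove directly the small part of resurgence theory that is needed.

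We do not decide whether there are definable structures that respect neither the rotations nor the twistor lines; see Remark \ref{rem:scope}.

\section{Curvature and differential algebraicity}\label{sec:curvature}

We abbreviate ``differentially algebraic'' to \emph{D-algebraic}. A polynomial relation among analytic functions is preserved by pullback and by analytic continuation. Together with the chain rule, this shows that D-algebraicity is preserved by field operations, differentiation, composition, inversion of maps and analytic continuation. It is therefore also preserved by fixing some variables and by taking implicit functions. For a holomorphic function, it makes no difference whether real or complex variables are used.

The invariant $\delta$ depends only on the Levi-Civita connection, and it is defined in the same way for holomorphic Riemannian metrics. By the identity principle, it is unchanged by passing to a connected open subset or to a complexification.

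\begin{lem}\label{lem:delta}
Let $T$ be a connected real analytic or holomorphic Riemannian manifold.
\begin{enumerate}[\rm(1)]
\item If the Christoffel symbols are D-algebraic in some chart, then $\delta(T)<\infty$.
\item Suppose that $\delta(T)<\infty$, and let $P\subset T$ be connected and totally geodesic. Let $\V$ be a parallel subbundle of the complexified tangent or cotangent bundle of $T$ along $P$. Then the components of all covariant derivatives of the curvature of $\V$, in any analytic local frames, generate a field of finite transcendence degree. In particular, $\delta(P)<\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
In (1), the components of $\nabla^kR$ are polynomials in the derivatives of the Christoffel symbols and in the entries of the frame and its inverse. In (2), the tensors in question are restrictions of the tensors $\nabla^kR$ of $T$, and a change of frames introduces only finitely many new functions.
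\end{proof}

Assume now that $g\geq2$, and put $m=\dim_\C N$. Both $M$ and $N$ are connected \cite[Theorem~11.1]{Sim94}. Hitchin's metric is Ricci-flat and K\"ahler, hence real analytic. The submanifold $N$ is totally geodesic, since it is a component of the fixed locus of the isometric circle action.

The $\lambda$-connections on a stable bundle $E$, with $\lambda$ varying, form a vector space of dimension $m+1$. It is an extension of $\C$ by $H^0(K_X\otimes\mathrm{ad}\,E)=T^*_EN$. These spaces form a vector bundle $\mathcal E\to N$, which is open in $\TW(X,G)^s$ and on which $\C^*$ acts by scalar multiplication. The conjugate curve gives a second vector bundle $\mathcal E'\to N'=N(\overline X,G)$, on which $\C^*$ acts with weight $-1$. A unitary twistor line is the union of a line in a fiber of $\mathcal E$ and a line in a fiber of $\mathcal E'$.

Identify $M$ with $\pi^{-1}(1)$. Near a point $\rho\in N\subset M$ we obtain holomorphic submersions to $N$ and $N'$. Their fibers have as tangent spaces the holomorphic and the antiholomorphic adjoint-valued one-forms, respectively. These are complementary at $\rho$ by Hodge theory. Thus any coordinates $z$ on $N$ and $w$ on $N'$ give coordinates $(z,w)$ on $M$. Both fibrations are Lagrangian for $\Omega(v,v')=\int_X\mathrm{tr}(v\wedge v')$, so
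\[
\Omega=\sum_{i,j}k_{ij}(z,w)\,dz_i\wedge dw_j
\]
with $k=(k_{ij})$ invertible. A vector tangent to the unitary locus has the form $v-v^*$ with $v$ holomorphic. Hence $\sum k_{ij}\,dz_i\,dw_j$ is, up to a constant, the complexification of the Narasimhan--Seshadri metric.

A fiber of $M\to N$ is an affine space over $T^*_zN$. By Serre duality, the identification of its tangent space with $T_z^*N$ is given by contraction with $\Omega$. The same holds for $M\to N'$. So if $p$ and $q$ are fiberwise affine coordinates for the two fibrations, then
\begin{equation}\label{eq:affine}
\frac{\partial p}{\partial w}=C(z)\,k(z,w),\qquad
\frac{\partial q}{\partial z}=C'(w)\,k(z,w)^{\mathsf T}
\end{equation}
for some invertible holomorphic matrices $C$ and $C'$.

\begin{prop}\label{prop:circle}
Let $U$ be an $S^1$-invariant open neighborhood of a unitary twistor line $L$ in $\TW(X,G)^s$. If $U$ has a D-algebraic atlas in which uncountably many rotations are D-algebraic, then $\delta(N)<\infty$.
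\end{prop}

\begin{proof}
We first linearize the action. Let $x$ be a chart of the atlas at the point $o\in L$ over $\lambda=0$. In this chart, scalar multiplication on $\mathcal E$ is a holomorphic map
\[
\mu(t,x)=\mu_0(x)+t\mu_1(x)+\cdots,
\]
defined for $|t|<2$ and $x$ near $o$. For some integer $D$ and uncountably many $t\in S^1$, the $x$-derivatives of $\mu(t,\cdot)$ generate a field of transcendence degree at most $D$. Any $D+1$ of these derivatives then satisfy a relation of bounded degree for uncountably many $t$. The existence of such a relation is the vanishing of the maximal minors of a matrix of Taylor coefficients. These minors are holomorphic in $t$, so they vanish identically. Thus the $x$-derivatives of $\mu$ have transcendence degree at most $D$ over the field $\mathbb M$ of meromorphic germs in $t$ at zero.

A relation over $\mathbb M$ can be scaled so that its coefficients are holomorphic and do not all vanish at $t=0$. Setting $t=0$ shows that $\mu_0$ is D-algebraic. The $x$-derivatives of $(\mu-\mu_0)/t$ therefore also have finite transcendence degree over $\mathbb M$, and the same argument shows that $\mu_1$ is D-algebraic.

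The map $\mu_0$ is constant on the fibers of $\mathcal E$, the map $\mu_1$ is linear on them, and $d(\mu_0+\mu_1)=dx$ at $o$. Linear combinations of their components therefore give coordinates $z$ on $N$ and linear fiber coordinates $y_0,\dots,y_m$ on $\mathcal E$. We may assume that $y_1,\dots,y_m$ vanish on $L$. All these functions are holomorphic near $L\setminus\pi^{-1}(\infty)$, so they are D-algebraic in every chart along this set. At infinity we obtain coordinates $w,y'_0,\dots,y'_m$ on $\mathcal E'$ in the same way.

The functions $z$, $w$, $\tilde p_j=y_j/y_0$, $\tilde q_j=y'_j/y'_0$ and $\phi=y_0y_0'$ are $\C^*$-invariant. We regard them as functions on $M$ near $\rho=L\cap M$. Since $(z,w,y_0)$ is a D-algebraic coordinate system at $\rho$, the functions $\tilde p,\tilde q,\phi$ are D-algebraic in $(z,w)$.

Write $\lambda=y_0\,l_z(\tilde p)$ and $\lambda^{-1}=y_0'\,l'_w(\tilde q)$, where $l_z$ and $l'_w$ are affine functions depending holomorphically on $z$ and $w$. Then
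\[
l_z(\tilde p(z,w))=\frac1{\phi(z,w)\,l'_w(\tilde q(z,w))}.
\]
For fixed $w$, the right side is D-algebraic in $z$. Since $\tilde p(z,\cdot)$ is a local biholomorphism, $m+1$ suitable values of $w$ give an invertible linear system for the coefficients of $l_z$. These coefficients are thus D-algebraic, and by symmetry so are those of $l'_w$. It follows that the fiberwise affine coordinates $p_j=y_j/\lambda$ and $q_j=\lambda y'_j$, for $1\leq j\leq m$, are D-algebraic in $(z,w)$.

Fix $w_0$. By the second equation of \eqref{eq:affine}, $k(z,w_0)$ is D-algebraic. The first equation at $w=w_0$ then shows that $C(z)$ is D-algebraic, and the first equation for all $w$ shows that $k(z,w)$ is. Lemma \ref{lem:delta}(1) gives $\delta(N)<\infty$.
\end{proof}

\begin{prop}\label{prop:lines}
Suppose that the nonabelian Hodge correspondence is D-algebraic near some point of $M$, in some holomorphic charts on its source and target. Then $\delta(M)<\infty$. The hypothesis holds if a nonempty open union of twistor lines in $\TW(X,G)^s$ has a D-algebraic atlas in which $\pi$ and $\psi$ are D-algebraic.
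\end{prop}

\begin{proof}
In the Dolbeault chart, the complex structure $I$ is constant and the de Rham complex structure $J$ is D-algebraic. The Levi-Civita connection is the unique torsion-free connection preserving $I$ and $J$, and its Christoffel symbols are rational in $I$, $J$ and their first derivatives \cite{Oba56}. So Lemma \ref{lem:delta}(1) applies.

For the last assertion, complete $\pi$ to a D-algebraic coordinate system at the points of a twistor line over $0$ and $1$. The restriction $\psi:\pi^{-1}(1)\to\pi^{-1}(0)$ is the nonabelian Hodge correspondence, and it is D-algebraic in the induced charts.
\end{proof}

\section{Twisted periods and the fixed determinant locus}\label{sec:periods}

We continue to assume that $g\geq2$. A line bundle $\eta$ of order two on $X$ defines a connected \'etale double cover $f:Y\to X$ with involution $\tau$. Put $d=2g-2$, so that $Y$ has genus $d+1$. Let $A$ and $B$ be the spaces of $\tau$-anti-invariant antiholomorphic and holomorphic one-forms on $Y$. Let $\Gamma\subset A\oplus B$ be the group of forms with periods in $2\pi i\mathbb Z$. Its projections $\Gamma^{0,1}\subset A$ and $\Gamma^{1,0}\subset B$ are lattices. After a base point is chosen, each $\gamma\in\Gamma$ gives a function $e_\gamma=\exp\int\gamma:Y\to S^1$.

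\begin{lem}\label{lem:cover}
One can choose $\eta$ and $\omega\in\Gamma^{1,0}$ so that $\omega$ has simple zeros $x_1,\dots,x_{2d}$ and the characters $\gamma\mapsto e_\gamma(x_j)$ of $\Gamma$ are pairwise distinct.
\end{lem}

\begin{proof}
Let $\eta$ be arbitrary at first. If $x$ were a multiple base point of $K_X\otimes\eta$, then Riemann--Roch would give $h^0(\eta(2x))=2$, and hence $\eta=\mathcal O(x'-x)$ with $x'\neq x$. Then $2x\sim2x'$, so both $\mathcal O(2x)$ and $\eta(2x)$ would be the hyperelliptic bundle, which is absurd. By Bertini's theorem, a general element of $B=H^0(K_X\otimes\eta)$ has simple zeros. As $\Gamma^{1,0}$ is Zariski dense in $B$, it contains such a form $\omega$.

Suppose that two distinct zeros $x,y$ of $\omega$ define the same character. Apply this to $\gamma'-\tau^*\gamma'$ for all harmonic forms $\gamma'$ with periods in $2\pi i\mathbb Z$. Abel's theorem gives $x+\tau y\sim y+\tau x$. These divisors are distinct, so $Y$ has a hyperelliptic involution $\iota$, and $y=\tau\iota x$.

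If $g=2$, the holomorphic forms invariant under $\tau\iota$ are the multiples of $\omega$. The quotient by $\tau\iota$ then has genus one, so $\tau\iota$ has four fixed points, and these are the four zeros of $\omega$. This gives $y=x$, a contradiction.

If $g\geq3$, it suffices to choose $Y$ non-hyperelliptic. When $Y$ is hyperelliptic, $\tau$ fixes two members of its pencil of degree two, and these are fibers of $f$. Hence $\eta=\mathcal O(x'-x'')$, where $X$ is hyperelliptic and $x',x''$ are Weierstrass points. This accounts for at most $\binom{2g+2}{2}<2^{2g}-1$ choices of $\eta$.
\end{proof}

Fix such $\eta$ and $\omega$, and choose a coordinate $u_j$ at $x_j$ with $u_j^2=\int_{x_j}\omega$. For $a\in A$, let $L_a$ be the trivial smooth line bundle with the operator $\bar\partial+a$. For $a\in A\setminus\Gamma^{0,1}$ and $b\in B\setminus\Gamma^{1,0}$, the spaces
\[
\V_a=\{s\in\Omega^{1,0}(Y):\bar\partial s+a\wedge s=0\},\qquad
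\V'_b=\{r\in\Omega^{0,1}(Y):\partial r-b\wedge r=0\}
\]
form holomorphic vector bundles of rank $d$. We have $\V_a=H^0(K_Y\otimes L_a)$ and $\V'_{-\bar a}=\overline{\V_a}$, and
\begin{equation}\label{eq:shift}
\V_{a+\gamma^{0,1}}=e_\gamma^{-1}\V_a,\qquad \V'_{b+\gamma^{1,0}}=e_\gamma\V'_b\qquad(\gamma\in\Gamma).
\end{equation}

Evaluation $s\mapsto((s/du_j)(x_j))_j$ embeds $\V_a$ in $\C^{2d}$, because $H^0(L_a)=0$. After renumbering, evaluation at $x_1,\dots,x_d$ is an isomorphism for some $a$. The set $A^\circ$ of such $a$ is open, dense, connected and $\Gamma^{0,1}$-invariant. Let $s_1(a),\dots,s_d(a)$ be the frame dual to these evaluations. Put $B^\circ=-\overline{A^\circ}$ and $r_k(b)=\overline{s_k(-\bar b)}$. On $A^\circ\times B^\circ$ we define holomorphic matrices
\[
h_{ik}(a,b)=\int_Ys_i(a)\wedge r_k(b),\qquad
S_{ij}(a)=\frac{s_i(a)}{du_j}(x_j),\qquad
T_{jk}(b)=\frac{r_k(b)}{d\bar u_j}(x_j),
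\]
where $1\leq i,k\leq d$ and $1\leq j\leq2d$. Both $h$ and $h_0=ST$ are invertible where $b=-\bar a$. Write $d_b$ for the differential in the variables $b$.

\begin{prop}\label{prop:periods}
The components of $\partial_a^\alpha(h^{-1}d_bh)$, for $|\alpha|\geq1$, generate a field of infinite transcendence degree over $\C$.
\end{prop}

The proof needs two lemmas. Call a meromorphic function on $A^\circ$ \emph{unitary} if each translation in $\Gamma^{0,1}$ multiplies it by a constant of modulus one. Let $\mathbb U_A$ be the field generated by the unitary functions, and define $\mathbb U_B$ similarly. By \eqref{eq:shift}, the entries of $S$ and $T$ are unitary.

\begin{lem}\label{lem:independent}
\begin{enumerate}[\rm(1)]
\item The functions $e^\ell$, for linear forms $\ell$ on $A$, are linearly independent over $\mathbb U_A$. The same holds for $B$.
\item If $Q$ is a constant matrix and $S(a)QT(b)=0$ for all $a,b$, then $Q=0$.
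\end{enumerate}
\end{lem}

\begin{proof}
In a relation as in (1), clear denominators so that the coefficients are sums of unitary functions. The product of $e^\ell$ with a unitary function is an eigenfunction of the lattice, with a character of modulus $e^{\mathrm{Re}\,\ell}$. This modulus determines $\ell$. Eigenfunctions with distinct characters are linearly independent, which proves (1).

For (2), it suffices by conjugation to show that the images of the spaces $\V_a$ span $\C^{2d}$. By \eqref{eq:shift}, their span is stable under the diagonal matrices with entries $e_\gamma(x_j)$. By Lemma \ref{lem:cover}, it is a coordinate subspace. If it were proper, some $x_j$ would be a base point of $K_Y\otimes L_a$ for all $a\in A^\circ$. Each such $L_a$ would then have the form $\mathcal O(x_j-y)$. The Prym variety would lie in a copy of $Y$, which is impossible since $Y$ has genus at least three.
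\end{proof}

The \emph{Borel transform} of a series $\varphi=\sum_{\nu>0} c_\nu t^{-\nu}$ is $\widehat\varphi=\sum c_\nu\zeta^{\nu-1}/\Gamma(\nu)$, with $\Gamma(\nu)$ denoting Euler's function. It turns products into convolutions. Fix $Z$ with $\mathrm{Im}\,Z>0$, and use principal branches of powers of $\zeta$. Say that $\varphi\in t^{-1/2}\C[[t^{-1}]]$ is \emph{admissible at $Z$} if the following hold.
\begin{itemize}
\item The series $\widehat\varphi$ converges near zero and continues holomorphically to a slit sector
\[
\Sigma=\{0<|\zeta|<|Z|+2\epsilon,\ |\arg(\zeta/Z)|<\epsilon\}\setminus Z\cdot[1,\infty).
\]
\item Near $Z$ one has $\widehat\varphi=f_1+(Z-\zeta)^{-1/2}f_2$, with $f_1,f_2$ holomorphic at $Z$.
\end{itemize}
Let $\widehat\varphi^{\,\pm}$ be the boundary values on the ray through $Z$ from its two sides. The function $\zeta\mapsto(\widehat\varphi^{\,+}-\widehat\varphi^{\,-})(Z+\zeta)$ is then the Borel transform of a series $\Delta_Z\varphi\in t^{-1/2}\C[[t^{-1}]]$. The coefficient of $t^{-1/2}$ in this series is a fixed nonzero multiple of $f_2(Z)$.

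\begin{lem}\label{lem:alien}
The operator $\Delta_Z$ extends to a derivation from the field generated by the series admissible at $Z$ to $\C((t^{-1/2}))$.
\end{lem}

\begin{proof}
We must show that a polynomial relation $P(\varphi_1,\dots,\varphi_l)=0$ among admissible series implies $\sum_i\partial_iP(\varphi)\Delta_Z\varphi_i=0$. Choose a common slit sector with $\epsilon<|Z|$, and write $P^*$ for evaluation of $P$ with the convolution product. The polynomial $P$ has no constant term, and $P^*(\widehat\varphi)=0$ near zero. Since $\Sigma$ is star-shaped about zero, this identity holds on all of $\Sigma$.

The singularities at $0$ and $Z$ are integrable. So the restrictions of $\widehat\varphi_i$ to nearby rays converge to $\widehat\varphi_i^{\,\pm}$ in $L^1(0,|Z|+\epsilon)$, and $P^*(\widehat\varphi^{\,\pm})=0$ on this interval. The jumps $j_i=\widehat\varphi_i^{\,+}-\widehat\varphi_i^{\,-}$ vanish before $|Z|$, so the convolution of any two jumps vanishes on the interval. Subtracting the two identities gives
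\[
\sum_i(\partial_iP)^*(\widehat\varphi^{\,-})*j_i=0.
\]
Evaluated at $Z+\zeta$ for small $\zeta$ on the ray, this is the Borel transform of the required identity.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:periods}]
Suppose that the transcendence degree is a finite number $D$.

\smallskip
\emph{Step 1: expansion at infinity.}
Near $x_j$, write
\[
e^{\int_{x_j}(a+b)}s_i(a)=F_{ij}(u_j)\,du_j,\qquad
e^{-\int_{x_j}(a+b)}r_k(b)=G_{jk}(\bar u_j)\,d\bar u_j.
\]
Both forms are closed, so $F_{ij}$ and $G_{jk}$ are holomorphic functions of their arguments. They also depend holomorphically on $(a,b)$. Define the formal series
\[
\mathbf S_{ij}=\sum_{l\geq0}\frac{(-1)^lF_{ij}^{(2l)}(0)}{4^l\,l!}\,t^{-l-1/2},\qquad
\mathbf T_{jk}=\sum_{l\geq0}\frac{G_{jk}^{(2l)}(0)}{4^l\,l!}\,t^{-l-1/2},
\]
and put $\mathbf h=\mathbf S\mathbf T=t^{-1}(h_0+O(t^{-1}))$.

Let $\gamma=\omega-\bar\omega\in\Gamma$ and $\xi_j=e_\gamma(x_j)$. For positive integers $t$, equation \eqref{eq:shift} gives
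\[
h_{ik}(a,b+t\omega)=\xi_k^{-t}\int_Ye_\gamma^t\,s_i(a)\wedge r_k(b).
\]
The critical points of the phase are the $x_j$, near which $e_\gamma^t=\xi_j^t\exp(t(u_j^2-\bar u_j^2))$. The stationary phase formula for a quadratic phase \cite[Section~7.7]{Hor90} yields
\begin{equation}\label{eq:phase}
h_{ik}(a,b+t\omega)\sim c\sum_j(\xi_j/\xi_k)^t\,\mathbf S_{ij}\mathbf T_{jk}\qquad(t\to\infty),
\end{equation}
where $c=-\pi\sqrt{-1}$. This expansion may be differentiated in $a$ and $b$.

Fix $(a_0,b_0)$ with $\det h_0(a_0,b_0)\neq0$. Let $\mathbf K\subset\C((t^{-1/2}))$ be the field generated by the components of $\partial_a^\alpha(\mathbf h^{-1}d_b\mathbf h)(a_0,b_0)$, for $|\alpha|\geq1$. We claim that
\begin{equation}\label{eq:bound}
\mathrm{trdeg}_\C\mathbf K\leq D.
\end{equation}
Take a polynomial relation among the components of the $\partial_a^\alpha(h^{-1}d_bh)$. Multiplying by a power of $\det h$ turns it into a polynomial relation $P=0$ among $h$ and its derivatives, valid on all of $A^\circ\times B^\circ$. Evaluate it at $(a_0,b_0+t\omega)$ and insert \eqref{eq:phase}. We obtain $\sum_\xi\xi^tq_\xi(t)\sim0$, where $\xi$ runs over finitely many distinct numbers of modulus one and $q_\xi\in\C[[t^{-1}]]$.

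A nontrivial linear combination of the sequences $\xi^t$ has positive mean square, so it does not tend to zero. Looking at the lowest order in $t^{-1}$, we conclude that all $q_\xi$ vanish. Their sum is the value of $P$ on the derivatives of $c\mathbf h$. Hence the original relation also holds for $\mathbf h$, which proves \eqref{eq:bound}.

\smallskip
\emph{Step 2: saddle connections.}
A saddle connection of $\omega$ is an oriented straight segment for the flat metric $|\omega|$ that joins zeros and has no zero in its interior. There are finitely many saddle connections of bounded length. They occur in infinitely many directions, because closed regular geodesics occur in a dense set of directions \cite{Mas86} and maximal cylinders are bounded by saddle connections.

Consider the numbers $-\int_\sigma\omega$ and $\int_\sigma\bar\omega$, where $\sigma$ is a saddle connection. On each ray in the open upper half-plane that contains such a number, select the one nearest to zero. The selected numbers form a countably infinite set $\mathcal Z$.

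Let $\theta=F_{ij}\,du_j$, which continues to a multivalued holomorphic one-form on $Y$. With $u=\sqrt{-1}\,\zeta^{1/2}$, we have
\begin{equation}\label{eq:borel}
\widehat{\mathbf S}_{ij}(\zeta)=\frac{F_{ij}(u)+F_{ij}(-u)}{2\sqrt{\pi\zeta}}
=\frac{\sqrt{-1}}{\sqrt\pi}\Bigl(\frac\theta\omega(u)-\frac\theta\omega(-u)\Bigr).
\end{equation}
The points $u_j=\pm u$ are the ends of the two straight segments from $x_j$ along which $\int\omega=-\zeta$. So \eqref{eq:borel} continues holomorphically until one of these segments meets a zero. In particular, it continues to a thin slit sector around any $Z\in\mathcal Z$.

Suppose that for $\zeta=Z$ one segment is a saddle connection $\sigma$ ending at $x_k$. Put $\ell_\sigma(a,b)=\int_\sigma(a+b)$. For $\zeta$ near $Z$, its endpoint satisfies $u_k^2=Z-\zeta$, and there
\[
\theta/\omega=e^{\ell_\sigma}F_{ik}(u_k)/(2u_k).
\]
Thus $\mathbf S_{ij}$ and all its derivatives in $(a,b)$ are admissible at $Z$, and $\Delta_Z$ commutes with these derivatives. The connection $\sigma$ contributes a nonzero constant times $e^{\ell_\sigma}S_{ik}$ to the coefficient of $t^{-1/2}$ in $\Delta_Z\mathbf S_{ij}$.

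If both segments end at the same $x_k$, they arrive along different separatrices, so their values of $u_k$ are opposite. Because of the minus sign in \eqref{eq:borel}, the two constants are then equal and cannot cancel.

The same discussion applies to $\mathbf T$, with the saddle connections satisfying $\int_\sigma\bar\omega=Z$ and the factors $e^{-\ell_\sigma}$. Lemma \ref{lem:alien} therefore gives
\[
\Delta_Z\mathbf h=t^{-1}(y_Z+O(t^{-1})),\qquad
y_Z=\sum_{\ell\in\Lambda_Z}e^{\ell}\,SQ_\ell T.
\]
Here the $Q_\ell$ are constant matrices. The nonempty finite set $\Lambda_Z$ consists of the forms $\ell_\sigma$ with $\int_\sigma\omega=-Z$ and the forms $-\ell_\sigma$ with $\int_\sigma\bar\omega=Z$.

For these two kinds of forms, $\ell(\bar\omega,0)$ equals $-\bar Z$ and $-Z$ respectively. Since $\mathrm{Im}\,Z>0$, the form $\ell$ determines both its kind and $Z$. So there is no cancellation between the two kinds either, and every $Q_\ell$ is nonzero. Finally, $\ell(0,\bar a)=\overline{\ell(a,0)}$. Hence, as $\ell$ runs over all the sets $\Lambda_Z$, the restrictions $\ell|_A$ are nonzero and pairwise distinct, and the restrictions $\ell|_B$ are nonzero.

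\smallskip
\emph{Step 3: independence of the derivations.}
For $\ell\in\Lambda_Z$, put
\[
\Psi_\ell=h_0^{-1}\,d_b\bigl(e^\ell SQ_\ell Th_0^{-1}\bigr)\,h_0.
\]
This is not identically zero. Otherwise $e^\ell SQ_\ell Th_0^{-1}$ would be constant in $b$ for each $a$. Lemma \ref{lem:independent}(1) for $B$ would then give $SQ_\ell T=0$, contrary to Lemma \ref{lem:independent}(2). There are countably many $\ell$, so we may choose the point in Step~1 such that $\Psi_\ell(a_0,b_0)\neq0$ for all of them.

By \eqref{eq:bound}, any $D+1$ of the derivations $\Delta_Z:\mathbf K\to\C((t^{-1/2}))$ are linearly dependent over $\C((t^{-1/2}))$. Scale a relation so that its coefficients lie in $\C[[t^{-1/2}]]$ and their constant terms $c_Z$ are not all zero. The Leibniz rule gives
\[
\Delta_Z(\mathbf h^{-1}d_b\mathbf h)=\mathbf h^{-1}d_b\bigl((\Delta_Z\mathbf h)\mathbf h^{-1}\bigr)\mathbf h
=\sum_{\ell\in\Lambda_Z}\Psi_\ell+O(t^{-1}).
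\]
Apply the relation to the generators of $\mathbf K$ and take constant terms. We find that all derivatives of positive order of
\[
\sum_Zc_Z\sum_{\ell\in\Lambda_Z}\Psi_\ell(a,b_0)
\]
vanish at $a_0$, so this function of $a$ is constant. But $\Psi_\ell(a,b_0)$ is $e^{\ell(a,0)}$ times a nonzero array with entries in $\mathbb U_A$, and the forms $\ell|_A$ are nonzero and distinct. This contradicts Lemma \ref{lem:independent}(1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:metric}]
First let $G=\mathrm{SL}(2,\C)$. Choose a square root $\kappa$ of $\eta$ and put $E_a=\kappa\otimes f_*L_{a/2}$. The norm of $L_{a/2}$ is trivial, so $\det E_a$ is trivial. For $a\notin\Gamma^{0,1}$, the bundle $L_{a/2}$ is not isomorphic to $\tau^*L_{a/2}=L_{-a/2}$, so $E_a$ is stable. The orthogonal decomposition $\mathrm{ad}\,E_a=\eta\oplus f_*L_a$ gives an orthogonal decomposition of holomorphic bundles
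\[
T^*_{E_a}N=H^0(K_X\otimes\eta)\oplus\V_a.
\]

The isometric involution $E\mapsto E\otimes\eta$ of $N$ fixes $E_a$ and acts on these summands by $1$ and $-1$. Hence $a\mapsto E_a$ locally parametrizes its fixed locus $P$, which is totally geodesic, and $\V$ is a parallel subbundle along $P$. The induced metric on $P$ is constant in the linear coordinates $a$. Up to a constant, the Gram matrix of the frame $(s_i)$ of $\V$ is $h(a,-\bar a)$.

In the frame $(r_k)$, the conjugate bundle $\overline\V$ has connection matrix $h^{-1}d_bh$, restricted to $b=-\bar a$. This frame is parallel in the directions $\partial_a$. So the components of $\partial_a^\alpha(h^{-1}d_bh)$ with $|\alpha|\geq1$, restricted to $b=-\bar a$, are components of the curvature of $\overline\V$ and of its covariant derivatives. If $\delta(N)$ were finite, they would generate a field of finite transcendence degree by Lemma \ref{lem:delta}(2). A polynomial relation on an open part of the real subspace $b=-\bar a$ extends to $A^\circ\times B^\circ$. This would contradict Proposition \ref{prop:periods}, so $\delta(N)=\infty$.

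For general $G$ with $n\geq2$, choose a unitary point of $M(X,\mathrm{SL}(2,\C))$ with Zariski dense monodromy. Near this point, $\mathrm{Sym}^{n-1}$ gives an immersion into $M(X,G)$. It multiplies the metric by a constant and is holomorphic for $I$ and $J$. Its second fundamental form $\beta$ therefore satisfies
\[
IJ\beta(v,v')=\beta(Iv,Jv')=JI\beta(v,v'),
\]
so $\beta=0$. Thus an open subset of $N(X,\mathrm{SL}(2,\C))$ is totally geodesic in $M(X,G)$, and hence in $N(X,G)$. Lemma \ref{lem:delta}(2) gives $\delta(N)=\delta(M)=\infty$. The remaining assertions follow from Lemma \ref{lem:delta}(1) and Proposition \ref{prop:lines}.
\end{proof}

Theorem \ref{thm:local} now follows from Theorem \ref{thm:metric} and Propositions \ref{prop:circle} and \ref{prop:lines}.

\section{Definable structures}\label{sec:definable}

We use definable complex analytic spaces as in \cite[Section~2]{BBT23}. The structure $\R_{\rm alg}$ is D-algebraic because semialgebraic analytic functions are algebraic. In $\R_{\exp}$, a definable function is given, on some open subset of its domain, by a nonsingular system of exponential polynomial equations \cite{JW08}. So $\R_{\exp}$ is D-algebraic by the closure properties in Section \ref{sec:curvature}.

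\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $g,n\geq2$, and suppose that $\TW(X,G)$ or its stable locus has an $\mathcal S$-definable complex analytic structure. A stable point is smooth. Near it, a suitable linear projection of a definable local model is a holomorphic chart with definable inverse. These charts form a D-algebraic atlas on $\TW(X,G)^s$, in which every definable analytic map is D-algebraic. Theorem \ref{thm:local} then excludes (ii) and (iii).

Conversely, assume (i). It is enough to treat $\mathcal S=\R_{\rm alg}$. If $g=0$, the twistor space is $\mathbb P^1$. If $g\geq1$ and $n=1$, use the atlas of \cite[Proposition~4.1]{Hua26}. It has holomorphic coordinates $(\lambda,a,b)$, with $a\in H^{0,1}(X)$ and $b\in H^{1,0}(X)$, and auxiliary real coordinates
\[
u=\frac{a-\lambda\bar b}{1+|\lambda|^2},\qquad v=\frac{b+\lambda\bar a}{1+|\lambda|^2}.
\]
The chart domains are given by conditions on $u$ alone. A rotation sends $(\lambda,a,b)$ to $(t\lambda,a,tb)$ and fixes $u$, so it is definable. The twistor lines are the sets on which $(u,v)$ is constant, so $\psi(\lambda,a,b)=(0,u,v)$ is definable, as is $\pi$. The charts at infinity are treated in the same way.

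If $g=1$, the structures of \cite[Theorem~4.2]{Hua26} are obtained from fiber powers of the rank one space, by imposing the determinant condition where required and dividing by the symmetric group. The rotations, $\pi$ and $\psi$ are compatible with direct sums. They are therefore induced by definable maps on the fiber powers and remain definable on the quotients.
\end{proof}

\begin{rem}\label{rem:scope}
Two questions remain open. First, Theorem \ref{thm:main} does not exclude a semialgebraic structure for $g,n\geq2$ that is subject to no compatibility condition. By Theorem \ref{thm:local}, at most countably many rotations could be definable in it. In particular, no construction that is natural under automorphisms of the twistor space can produce one.

Second, the hypothesis on $\mathcal S$ cannot be dropped from a local argument. A relatively compact invariant subanalytic union of twistor lines is $\R_{\rm an}$-definable, together with the rotations, $\pi$ and $\psi$. An obstruction for $\R_{\rm an}$ or $\R_{\rm an,\exp}$ must therefore come from the geometry at infinity or near the singular locus.
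\end{rem}

\end{document}
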